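\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\renewcommand{\hat}{\widehat}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[A short proof of transitivity in the universal covering]{A short proof of transitivity in the universal covering for rotation sets with nonempty interior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guelman, Koropecki and Tal proved that if a transitive homeomorphism of the two-dimensional torus is homotopic to the identity, then any lift having the origin as an interior point of its rotation set is again transitive. We give a short proof, based on Franks' realization theorem and classical plane topology. The same argument shows that the lift is topologically mixing.
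\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a homeomorphism of $\T^2=\R^2/\Z^2$ homotopic to the identity, and let $\hat f\colon\R^2\to\R^2$ be one of its lifts. The asymptotic velocities of long orbit segments, that is, the limits of $(\hat f^{n_k}(x_k)-x_k)/n_k$ with $x_k\in\R^2$ and $n_k\to\infty$, form the rotation set $\rho(\hat f)$ of Misiurewicz and Ziemian \cite{MZ}. This set is compact and convex. If it has interior points, then $f$ has infinitely many periodic orbits \cite{Franks} and positive entropy \cite{LM}.

This note is about the relation between $\rho(\hat f)$ and the transitivity of $\hat f$. Transitivity of $f$ alone does not pass to the lift, as a minimal translation shows. Boyland \cite{Boyland} studied when it passes to Abelian coverings for maps that are pseudo-Anosov relative to a finite set. On the torus, Tal \cite{Tal} proved that $\hat f$ can be transitive only if the origin is an interior point of $\rho(\hat f)$, and Guelman, Koropecki and Tal \cite[Theorem 1]{GKT} proved that for transitive $f$ this condition is also sufficient. Our purpose is to give a simpler proof of the latter theorem, in the following form.

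\begin{theorem}\label{th:main}
Suppose that $f\colon\T^2\to\T^2$ is a transitive homeomorphism homotopic to the identity, with a lift $\hat f$ such that $(0,0)$ is an interior point of $\rho(\hat f)$. Then $\hat f$ is topologically mixing, and in particular transitive.
\end{theorem}

Together with \cite{Tal}, this gives:

\begin{corollary}
For a lift $\hat f$ of a transitive homeomorphism of $\T^2$ homotopic to the identity, transitivity and topological mixing are both equivalent to $(0,0)$ being an interior point of $\rho(\hat f)$.
\end{corollary}

Mixing goes beyond the statement in \cite{GKT}, but it is not a new result. Addas-Zanata \cite{AZ} obtained it for $C^{1+\epsilon}$ diffeomorphisms using Pesin theory, and Garc\'ia-Sassi and Tal \cite[Theorem D]{GT} for homeomorphisms using equivariant Brouwer theory and forcing.

The proof in \cite{GKT} has two stages, and so does ours. The first shows that the iterates and integer translates of any small disk $O$ cover a curve surrounding the unit square. In \cite{GKT} this comes from the boundedness of periodic disks \cite{KT}, which Koropecki, Le Calvez and Tal \cite{KLT} later derived from their elementary triple boundary lemma. We do not need the boundedness theorem: it is enough to apply the triple boundary lemma once, near a periodic point. We include a short proof of that lemma.

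The main simplification is in the second stage, which takes up most of \cite{GKT}. We keep two ideas from that paper: the use of Franks' theorem on the surrounding curve, and a barrier built from two translation arcs (Proposition 11 and Claim 1 there). Its combinatorial part, which produces large squares of intersection indices by a nested pigeonhole recursion and then places two such squares symmetrically, is replaced by the following observation. A single use of the pigeonhole principle gives a lift $g$ of an iterate of $f$ such that $O\cup g(O)$ is connected and meets its own translates in two independent directions. Every integer translate of this set is then met by all high iterates of any small disk. If that disk is chosen inside $O\cap g(O)$, it does not matter whether it meets the translate of $O$ or that of $g(O)$, because $g$ commutes with $\hat f$ and with the translation.

Section 2 fixes the notation and carries out the first stage. Section 3 deduces theorem \ref{th:main} from a technical statement, theorem \ref{th:wide}, and then proves that statement.

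\section{Notations and preliminary results}

Throughout, $f$ is a homeomorphism of $\T^2$ homotopic to the identity and $\hat f$ is a lift of $f$. We write $\pi\colon\R^2\to\T^2$ for the projection, $T_v$ for the translation by $v$, and $B_r(x)$ for the open Euclidean disk with center $x$ and radius $r$. The lifts of the iterates of $f$ form the abelian group
$$G=\{T_v\hat f^n : v\in\Z^2,\ n\in\Z\}.$$
Each element of $G$ preserves orientation and lies at bounded distance from the identity, and $\rho(T_v\hat f^n)=n\rho(\hat f)+v$ (see \cite{MZ}). For $X\subset\R^2$, let $G(X)=\bigcup_{g\in G}g(X)$.

A homeomorphism $h$ is \emph{transitive} if, for any nonempty open sets $U$ and $V$, the set $h^n(U)$ meets $V$ for some $n$. It is \emph{topologically mixing} if this holds for all large $n$, and \emph{nonwandering} if every nonempty open set meets one of its positive iterates. If $f$ is transitive, then its recurrent points are dense. They are recurrent for every positive power of $f$, so all these powers are nonwandering.

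An \emph{arc} is an injective path, or its image, and a \emph{domain} is a nonempty connected open subset of $\R^2$. We call a domain $X$ \emph{wide} if it meets both $X+a$ and $X+b$ for some linearly independent $a,b\in\Z^2$. Elements of $G$ commute with integer translations, so they map wide domains to wide domains.

Besides standard properties of Jordan curves and intersection numbers, we use the following two results.

\begin{theorem}[Franks \cite{Franks}]\label{th:franks}
For every $v\in\Z^2$ and every integer $q\ge1$ such that $v/q$ is an interior point of $\rho(\hat f)$, the equation $\hat f^q(x)=x+v$ has a solution.
\end{theorem}

After an integer translation, the solution may be taken in $[0,1]^2$.

\begin{theorem}[{\cite[Chapter V, Theorem 14.3]{Newman}}]\label{th:newman}
Let $D$ be a simply connected domain. If a relatively closed set $F\subset D$ separates two points in $D$, then so does some connected component of $F$.
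\end{theorem}

Given $v\neq0$, we call a subset of $\R^2$ \emph{$v$-simple} if it projects injectively to the annulus $\R^2/\Z v$. The next lemma is a form of known facts on translation arcs (see \cite{Brown} and \cite[Lemma 12]{GKT}). Both parts hold because a simple closed curve in an annulus has degree $0$ or $\pm1$.

\begin{lemma}\label{lm:arcs}
Let $v\in\R^2$ be nonzero.
\begin{enumerate}
\item If a domain $X$ meets $X+v$, there is an arc $\alpha\colon[0,1]\to X$ such that $\alpha(1)=\alpha(0)+v$ and $\alpha([0,1))$ is $v$-simple.
\item Let $A$ and $K$ be arcwise connected and $v$-simple. If $A$ meets $K+iv$ and $K+jv$ for some integers $i<0<j$, then $A$ meets $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take an arc in $X$ whose endpoints differ by $v$. By compactness, it has a minimal subarc whose endpoints differ by a nonzero element of $\Z v$. This subarc projects to a simple closed curve, so the difference is $\pm v$.

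(2) Replacing $K$ by a subset, we may assume that it is an arc or a point. Suppose that $A$ misses $K$. Choose an arc $\gamma\subset A$ that joins the disjoint closed sets $\bigcup_{k<0}(K+kv)$ and $\bigcup_{k>0}(K+kv)$ and meets them only at its endpoints. Write these as $x+i'v$ and $y+j'v$, with $x,y\in K$ and $i'<0<j'$. The projections of $\gamma$ and of the subarc of $K$ from $y$ to $x$ form a simple closed curve of degree $j'-i'\ge2$, which is impossible.
\end{proof}

We turn to the triple boundary lemma. The proof below shares with \cite{KLT} the use of theorem \ref{th:newman} on cross-cuts, but it replaces the search for maximal cross-cuts by a count of crossings.

\begin{lemma}[Koropecki, Le Calvez and Tal]\label{lm:triple}
Let $h$ be an orientation-preserving homeomorphism of $\R^2$, and let $D_1,D_2,D_3$ be pairwise disjoint, simply connected, $h$-invariant domains on which $h$ is nonwandering. If an open disk $B$ meets all three, then $B$ meets $h(B)$.
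\end{lemma}

\begin{proof}
Suppose that $B\cap h(B)=\emptyset$. For each $i$, choose $x_i$ and $n_i\ge1$ such that $x_i$ and $h^{n_i}(x_i)$ lie in the same component of $B\cap D_i$, and let $P_i=\{h^j(x_i):0\le j<n_i\}$. Let $\gamma\subset B$ be an arc through $x_1$, $x_2$ and $x_3$.

Call the components of $\gamma\cap D_i$ and of $h(\gamma)\cap D_i$ the \emph{pieces of color $i$}. They are open in $\gamma\cup h(\gamma)$. Hence any union of pieces of color $i$ is closed in $D_i$, and a compact subset of $D_i$ meets only finitely many pieces. A piece $c$ of color $i$ is \emph{unmarked} if $P_i$ is contained in one component of $D_i\sm c$, and \emph{marked} otherwise. We note three facts.
\begin{enumerate}
\item[(a)] \emph{There are finitely many marked pieces, and $\gamma$ contains one of each color.} Indeed, fix a path in $D_i$ through all points of $P_i$. Every marked piece of color $i$ meets it, and the piece containing $x_i$ is marked.
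\item[(b)] \emph{A piece $c\subset\gamma$ is marked if and only if $h(c)$ is.} Indeed, $c$ is unmarked exactly when $h(P_i)$ lies in one component of $D_i\sm h(c)$. Here $h(P_i)$ can be replaced by $P_i$, because $x_i$ and $h^{n_i}(x_i)$ are joined in $B\cap D_i$, which misses $h(c)$.
\item[(c)] \emph{Some domain $V_i\subset D_i$ contains all marked pieces of color $i$ and misses the unmarked ones.} Indeed, let $F_i$ be the union of the unmarked pieces of color $i$. By theorem \ref{th:newman}, $P_i$ lies in one component $V_i$ of $D_i\sm F_i$. A marked piece of color $i$ must meet $V_i$, and is therefore contained in it.
\end{enumerate}

List the marked pieces of $\gamma$ in order, and take a shortest block of consecutive ones showing all three colors. After renumbering, its colors are $1,2,\dots,2,3$. Let $c_1$ and $c_3$ be its first and last pieces, and let $\delta$ be the closed subarc of $\gamma$ between them, with endpoints $a_1\in\partial D_1$ and $a_3\in\partial D_3$. Then $\delta$ meets $D_2$. By (b) and (c), both $\delta$ and $h(\delta)$ miss $V_1\cup V_3$. For $i=1,3$, the points $a_i$ and $h(a_i)$ are accessible from $V_i$ along $c_i$ and $h(c_i)$, so they are joined by an arc $\sigma_i$ lying in $V_i$ except for its endpoints. Thus
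$$C=\delta\cup\sigma_3\cup h(\delta)\cup\sigma_1$$
is a Jordan curve. It runs forwards along $\delta$ and backwards along $h(\delta)$, and $\sigma_1\cup\sigma_3$ misses $D_2$.

For $y\in D_2\sm\delta$, let $\phi(y)\in\Z$ be the algebraic intersection number with $\delta$ of a path in $D_2$ from a fixed base point of $D_2\sm\delta$ to $y$. This is well defined and locally constant, since $D_2$ is simply connected and contains neither endpoint of $\delta$. As $h$ preserves orientation, $\phi\circ h^{-1}$ counts intersections with $h(\delta)$ in the same way. So, up to an additive constant,
$$\psi=\phi-\phi\circ h^{-1}\colon D_2\sm C\to\Z$$
counts intersections with $C$. It therefore takes one value inside $C$ and another outside $C$, and these are consecutive integers. Both occur, because the open set $D_2$ meets $C$. Changing the sign of $\phi$ if necessary, we have $\psi\ge0$ on $D_2\sm C$ and $\psi>0$ on some open disk $W\subset D_2\sm C$.

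Choose $n\ge1$ such that $W\cap h^{-n}(W)\ne\emptyset$. Since $C$ is nowhere dense, this open set contains a point $y$ with $h^j(y)\notin C$ for $0\le j\le n$. As $\phi$ is constant on $W$, we reach the contradiction
\[
0=\phi(h^n(y))-\phi(y)=\sum_{j=1}^n\psi(h^j(y))>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:curve}
If $f$ is transitive and $\rho(\hat f)$ has nonempty interior, then for every domain $O$ the set $G(O)$ contains a Jordan curve surrounding $[0,1]^2$.
\end{lemma}

\begin{proof}
The group $G$ permutes the components of $G(O)$. Let $\Omega$ be the component containing $O$, and let $\Lambda=\{v\in\Z^2:\Omega+v=\Omega\}$.

Suppose that $\Lambda$ contains linearly independent vectors $a$ and $b$. Join a point $y\in\Omega$ to $y+a$ and to $y+b$ by polygonal paths in $\Omega$. Translates of these paths form a closed curve in $\Omega$ that follows the boundary of the parallelogram with vertices $y\pm ma\pm mb$, at a distance bounded independently of the integer $m$. For large $m$ it winds around $[0,1]^2$. Hence so does one of the simple loops into which it decomposes, and we are done.

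It remains to rule out that $\Lambda$ lies in a line $L$ through the origin. Since $f$ is nonwandering, some $h_0=T_v\hat f^k\in G$ with $k\ge1$ preserves $\Omega$. Theorem \ref{th:franks}, applied to a rational interior point of $\rho(h_0)$ outside $L$, gives a positive power $h$ of $h_0$ and a point $p$ such that
$$h(p)=p+u,\qquad u\in\Z^2\sm L.$$
By transitivity, $G(O)=\bigcup_{j=0}^{k-1}\hat f^j(\Omega+\Z^2)$ is dense. Replacing $p$ by some $\hat f^{-j}(p)$, we may assume that $p$ lies in the closure of $\Omega+\Z^2$. Let $B$ be a small open disk centered at $p$, with $B\cap h(B)=\emptyset$.

The map $T_{-u}h$ fixes $p$ and sends $\Omega+w$ to $\Omega+w-u$ for every $w\in\Z^2$. Given $N$, a point of $\Omega+\Z^2$ close enough to $p$ stays in $B$ for $N$ iterations of this map. These iterates lie in distinct translates of $\Omega$, since $u\notin L$. Therefore \emph{$B$ meets infinitely many distinct integer translates of $\Omega$.}

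Suppose that $\Lambda$ contains some $a\ne0$. Concatenating translates of a path in $\Omega$ from a point $y$ to $y+a$, we get a $T_a$-invariant curve $\Gamma\subset\Omega$ at bounded distance from $L$. For $b\in\Z^2$ far from $L$, the curves $\Gamma\pm b$ miss $\Omega$ and lie on opposite sides of $\Gamma$. So $\Omega$ is at bounded distance from $L$, and then so are the vectors $w\in\Z^2$ for which $\Omega+w$ meets $B$. They form finitely many classes modulo $\Z a$, a contradiction.

Finally, suppose that $\Lambda=\{0\}$. Let $D$ be the filling of $\Omega$, that is, the union of the closed disks bounded by Jordan curves in $\Omega$. It is a simply connected $h$-invariant domain containing $\Omega$. Its integer translates are pairwise disjoint. Otherwise two closed disks $\Delta$ and $\Delta'$, with $\partial\Delta\subset\Omega$ and $\partial\Delta'\subset\Omega+w$ for some $w\ne0$, would intersect. Having disjoint boundaries they would be nested, say $\Delta'\subset\Delta$. The connected set $\Omega+w$ misses $\partial\Delta$, so it would lie in $\Delta$. This gives $\partial\Delta+w\subset\Delta$, hence $\Delta+w\subset\Delta$, which is absurd.

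Thus $\pi$ conjugates $h$ on each $D+w$ to the restriction of a positive power of $f$ to an open invariant set, so $h$ is nonwandering on $D+w$. As $B$ meets three of these domains, lemma \ref{lm:triple} gives a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

The second stage rests on the next statement, in which $f$ need not be transitive.

\begin{theorem}\label{th:wide}
Suppose that $(0,0)$ is an interior point of $\rho(\hat f)$. Let $O$ be a bounded domain on which $\pi$ is injective, and assume that $G(O)$ contains a Jordan curve surrounding $[0,1]^2$. Then:
\begin{enumerate}
\item there is $g\in G$ such that $g(O)$ meets $O$ and $O\cup g(O)$ is wide;
\item every wide domain meets $\hat f^n(O)$ for all sufficiently large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of theorem \ref{th:main} assuming theorem \ref{th:wide}]
By lemma \ref{lm:curve}, theorem \ref{th:wide} applies to every open disk of radius less than $1/2$. Let $U,V\subset\R^2$ be nonempty open sets. Since $f$ is transitive, there are $h\in G$ and such a disk $O\subset U$ with $h(O)\subset V$. Take $g$ as in part (1), and choose a disk
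$$O'\subset O\cap g(O).$$
The domain $h(O)\cup hg(O)$ is wide, so by part (2) it meets $\hat f^n(O')$ for all large $n$. If $\hat f^n(O')$ meets $h(O)$, then so does $\hat f^n(O)$. If $\hat f^n(O')$ meets $hg(O)$, then so does $\hat f^ng(O)$, and applying $g^{-1}$ we find again that $\hat f^n(O)$ meets $h(O)$. Hence $\hat f^n(U)$ meets $V$ for all large $n$.
\end{proof}

\subsection{Proof of theorem \ref{th:wide}}

Both parts follow from the next proposition, which corresponds to \cite[Proposition 11]{GKT}.

\begin{proposition}\label{pr:spread}
There is a finite set $E\subset G$ with the following property: for each $v\in\Z^2$ and each sufficiently large $n$, the set $e\hat f^n(O)$ meets $O+v$ for some $e\in E$.
\end{proposition}

\begin{proof}
Let $C\subset G(O)$ be a Jordan curve bounding a closed disk $\Delta\supset[0,1]^2$. Cover $C$ by finitely many sets $g_i(O)$ with $g_i\in G$, and let $E$ consist of the maps $g_j^{-1}g_i$.

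For large $n$, the origin is an interior point of the rotation set of $h=T_{-v}\hat f^n$. By theorem \ref{th:franks}, $\Delta$ contains a fixed point of $h$, so it meets $h(\Delta)$. By the same theorem, $\Delta$ contains a point $x$ with $h^q(x)=x+w$ for some $q\ge1$ and some nonzero $w\in\Z^2$. The orbit of $x$ is unbounded in both time directions, so neither of $\Delta$ and $h(\Delta)$ contains the other. It follows that $h(C)$ meets $C$. Thus $hg_i(O)$ meets $g_j(O)$ for some $i$ and $j$, and we take $e=g_j^{-1}g_i$.
\end{proof}

\begin{proof}[Proof of part (1)]
Apply proposition \ref{pr:spread}, with one large $n$, to the points $(j,j^2)$ with $0\le j\le2|E|$. Some $e\in E$ serves for three of them, say $v$, $v+a$ and $v+b$. Three points of a parabola are never collinear, so $a$ and $b$ are linearly independent. For $g=T_{-v}e\hat f^n$, the set $g(O)$ meets $O$, $O+a$ and $O+b$. Hence $O\cup g(O)$ is a wide domain.
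\end{proof}

\begin{proof}[Proof of part (2)]
The set $O$ is bounded, and the elements of $E$ move points a bounded distance. So proposition \ref{pr:spread} gives $r>0$ such that, for each $v\in\Z^2$,
\begin{equation}\label{eq:spread}
\hat f^n(O)\cap B_r(v)\ne\emptyset\quad\text{for all large }n.
\end{equation}

Let $X$ be a domain meeting $X+a$ and $X+b$, where $a,b\in\Z^2$ are linearly independent. Let $\alpha$ and $\beta$ be the arcs in $X$ given by lemma \ref{lm:arcs}(1) for $a$ and $b$, and join $\alpha(0)$ to $\beta(0)$ by a path $\sigma$ in $X$. Extend $\alpha$ and $\beta$ to $\R$ by $\alpha(t+1)=\alpha(t)+a$ and $\beta(t+1)=\beta(t)+b$. For signs $\epsilon,\eta\in\{-1,1\}$, consider the bi-infinite path
$$\Gamma_{\epsilon,\eta}=\{\alpha(\epsilon t):t\ge0\}\cup\sigma\cup\{\beta(\eta t):t\ge0\}.$$
Since $\alpha(t)-ta$ and $\beta(t)-tb$ are bounded, a homotopy moving points a bounded distance deforms $\Gamma_{\epsilon,\eta}$ to the boundary of the cone $\{s\epsilon a+t\eta b:s,t\ge0\}$. Fix an integer $m>0$ so large that, for every choice of signs, this homotopy avoids the disks
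$$B_r\big(m(\epsilon a+\eta b)\big)\quad\text{and}\quad B_r\big(-m(\epsilon a+\eta b)\big).$$
The first lies inside the cone and the second outside it. By homotopy invariance of intersection numbers, every path joining them meets $\Gamma_{\epsilon,\eta}$. Hence, by \eqref{eq:spread}, for all large $n$ the domain $A=\hat f^n(O)$ meets all four paths $\Gamma_{\epsilon,\eta}$.

Suppose that such an $A$ misses $X$. As $\pi$ is injective on $A$, lemma \ref{lm:arcs}(2) with $K=\alpha([0,1))$ shows that $A$ misses $\{\alpha(\epsilon t):t\ge0\}$ for some sign $\epsilon$. Likewise it misses $\{\beta(\eta t):t\ge0\}$ for some sign $\eta$. It also misses $\sigma$, so it misses $\Gamma_{\epsilon,\eta}$, a contradiction.
\end{proof}

\begin{remark}
Without transitivity, the hypotheses of theorem \ref{th:wide} still imply that, for each $w\in\Z^2$, the set $\hat f^n(O)$ meets $O+w$ for infinitely many $n>0$. Indeed, write the map of part (1) as $g=T_v\hat f^k$. The images of $O\cup g(O)$ under $T_w\hat f^{-k}$ and $T_{w-v}$ are the wide domains
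$$\hat f^{-k}(O+w)\cup(O+w+v)\quad\text{and}\quad(O+w-v)\cup\hat f^k(O+w).$$
If $\hat f^n(O)$ missed $O+w$ for all large $n$, then for large $n$ it would also miss $\hat f^{\pm k}(O+w)$. By part (2) it would meet both sets $O+w\pm v$, and hence $O+w$, by lemma \ref{lm:arcs}(2) (or trivially if $v=0$).

This recovers the technical result \cite[Theorem 8]{GKT} as well. Its hypotheses make $O$ bounded and $\pi|_O$ injective, and they give $G(O)$ a $\Z^2$-invariant component, which contains the required Jordan curve as in the proof of lemma \ref{lm:curve}.
\end{remark}

\end{document}
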